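\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Extensions of uniform $F$-crystals and syntomic cohomology:
a direct proof of Kato's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
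\maketitle

\begin{abstract}
We give a short proof of Kato's theorem that the syntomic complex of a
uniform $F$-crystal $D$ computes $\Hom(\one,D)$ and $\Ext(\one,D)$. It uses
neither Frobenius descent nor the Cartier isomorphism.
\end{abstract}

{\bf Contents}

\medskip

\S\ref{s:intro}. Introduction.

\S\ref{s:crys}. Uniform $F$-crystals and their extensions.

\S\ref{s:syn}. Syntomic complexes.

\S\ref{s:cpl}. Complements.

\section{Introduction}\label{s:intro}

Let $D$ be a uniform $F$-crystal (Ogus \cite{O}) on a log smooth fs log scheme
$X$ over a perfect field of characteristic $p$. Kato attaches to $D$ a syntomic
complex $\cS(D)$, and his main theorem (\cite{K} Theorem 4.8) identifies
$\Hom(\one,D)$ with $H^0(X,\cS(D))$ and $\Ext(\one,D)$ with $H^1(X,\cS(D))$.
We reprove this under the same hypotheses (Theorem \ref{main}) and with the
same maps (\ref{same}).

An extension $E$ of $\one$ by $D$ is described locally by a lift $e$ of $1$
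and the cocycle $(\nabla e,\,e-\varphi e)$, where $\varphi e=\Phi(1\otimes e)$.
The question is which lifts to use. Kato asks that $\varphi e$ be integral.
To find such lifts he proves that a filtration descends along a lifting of
Frobenius (\cite{K} 3.8). His cocycles lie in an auxiliary complex, which he
shows to be quasi-isomorphic to $\cS(D)$ (\cite{K} 3.14, 4.6). These two
results are the bulk of his proof. They are established by a joint induction
based on the Cartier isomorphism (\cite{K} 3.15--3.26).

We ask instead that $\Phi^{-1}(e)$ be integral and horizontal modulo $p$.
The definition of an exact sequence supplies such lifts at once, and their
cocycles are exactly the $1$-cocycles of $\cS(D)$ itself. So both results
become unnecessary. We also do without the local structure theorem for uniform
$F$-crystals (\cite{K} 2.9) and the distinguished triangles of \cite{K} 3.27.
From \cite{K} we take only definitions. The other inputs are the foundations
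of log crystals recalled in \ref{emb} and \ref{facts}.

In Section 2 we construct the lifts. In Section 3 we recall $\cS(D)$ and prove
the theorem. In Section 4 we compare our map with Kato's and remove the
uniformity hypothesis. We do not discuss the class number formula
\cite{K} 5.4, whose proof does not use the theorem.

The cocycle above, and the way to rebuild an extension from it, already appear
at the end of Kato's proof. For isocrystals, see the analogous results of
Bannai \cite{Ba} and Yamada (\cite{Ya} Proposition 4.9). The description of
$H^1$ by torsors belongs to Deligne's theory of two-term complexes \cite{De}.
What is new here is the choice of lifts. The only variants of Kato's proof that
we know come from Ogus's appendix to \cite{K}, where the descent step is proved
by another induction and also deduced from a theorem of Shiho \cite{Sh}. For
$F$-gauges (see Bhatt \cite{Bh} and, over local fields, Lazda \cite{La}),
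syntomic cohomology is an Ext group by definition. To obtain Kato's theorem
that way, one would still have to compare both the categories and the complexes.

\section{Uniform $F$-crystals and their extensions}\label{s:crys}

Paragraphs \ref{XD}--\ref{ext} fix the setting, which is that of \cite{K}
Section 2. The key step is Proposition \ref{key}.

\begin{para}\label{XD}
Fix a perfect field $k$ of characteristic $p>0$ and a log smooth fs log scheme
$X$ over $k$. Sheaves and the word ``locally'' refer to the \'etale topology.
By a crystal we mean a locally free crystal of finite rank on the log
crystalline site of $X$ over $W=W(k)$. An \emph{$F$-crystal} is a crystal $D$
with an invertible element $\Phi$ of $\Q_p\otimes\Hom(F^*D,D)$, where $F$ is
the absolute Frobenius. The structure sheaf with $\Phi=\mathrm{id}$ is denoted
by $\one$. We write $D_X$ and $F^*D_X$ for the vector bundles with connection
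on $X$ given by $D$ and $F^*D$.
\end{para}

\begin{para}\label{emb}
An \emph{embedded situation} is a closed immersion of $X$, or of an \'etale
$X$-scheme, into a log smooth $p$-adic formal fs log scheme $Y$ over $W$
equipped with a lifting $F_Y$ of Frobenius. It is a \emph{lifted situation} if
the source is $Y\otimes_Wk$. Lifted situations exist locally.

Let $Y^{\PD}$ be the $p$-adically completed log PD envelope of the immersion.
Its structure sheaf $\cO$ has no $p$-torsion. Let $\omega^q$ be the locally
free $\cO$-module $\cO\otimes_{\cO_Y}\Omega^q_Y(\log)$. Unmarked tensor
products of modules are over $\cO$. A crystal $D$ gives a locally free
$\cO$-module $D_Y$ with an integrable connection
$\nabla:D_Y\to D_Y\otimes\omega^1$, and $F^*D_Y:=(F^*D)_Y$ is its pullback by
$F_Y$. For an $F$-crystal, $\Phi$ gives a horizontal isomorphism
$F^*D_Y[1/p]\to D_Y[1/p]$. In a lifted situation $\cO=\cO_Y$, and $D_X$ and
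$F^*D_X$, with their connections, are the reductions of $D_Y$ and $F^*D_Y$
modulo $p$.
\end{para}

\begin{para}\label{facts}
We use three standard facts on crystals. None of them involves Frobenius.

(1) (\cite{KFI} Theorem 6.2.) In an embedded situation, $D\mapsto(D_Y,\nabla)$
is an equivalence from crystals to locally free $\cO$-modules of finite rank
with an integrable quasi-nilpotent connection. Quasi-nilpotence means this: if
$\nabla_i$ are the components of $\nabla$ in a local basis $(d\log t_i)_i$ of
$\omega^1$, then for each $i$ and $n$, every local section is locally killed
modulo $p^n$ by a finite product of operators $\nabla_i-j$ with integers
$j\geq0$. This property passes to extensions, since one such product moves a
section into the submodule and a second one kills it.

(2) Crystals and their morphisms satisfy \'etale descent. Thus, for an \'etale
hypercovering $X_\bullet\to X$, a crystal on $X$ amounts to crystals on the
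$X_n$ with compatible transition isomorphisms.

(3) For two embedded situations $X\subset Y$ and $X\subset Y'$, there is
locally a morphism $\rho:Y'^{\PD}\to Y^{\PD}$ of log PD thickenings which is
the identity on $X$. Indeed, $X\to Y$ extends locally to $Y'^{\PD}$ because $Y$
is log smooth, and the extension factors through $Y^{\PD}$ by the universal
property of the envelope (\cite{KFI} Sections 3 and 5). For every crystal $D$
we then have $\rho^*D_Y=D_{Y'}$, compatibly with connections and with morphisms
of crystals. This applies in particular to $F^*D$ and $\Phi$, although $\rho$
need not commute with the liftings of Frobenius.
\end{para}

\begin{para}\label{unif}
Let $D$ be an $F$-crystal and let $r\in\Z$. In an embedded situation, put
$$M^r(D)_Y=\{m\in F^*D_Y\mid \Phi(m)\in p^rD_Y\},$$
and let $M^r(D_X)$ be its image in $F^*D_X$. Pullback by a map $\rho$ as in
\ref{facts} (3) sends $M^r(D)_Y$ into $M^r(D)_{Y'}$. Such maps exist locally in
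both directions, so $M^r(D_X)$ does not depend on $Y$ and is defined on all of
$X$. Put
$$\fil^rD_X=\{m\in M^r(D_X)\mid\nabla m=0\}.$$
One calls $D$ \emph{uniform} if each $M^r(D_X)$ is locally a direct summand of
$F^*D_X$. These are the definitions of \cite{K} 2.8 and 2.17. We need
$\fil^rD_X$ only as a sheaf of abelian groups.

For example, $M^r(\one_X)$ is $\cO_X$ for $r\leq0$ and is $0$ for $r>0$. In
particular $1$ is a section of $\fil^0\one_X$.
\end{para}

\begin{para}\label{ext}
By an \emph{extension} we mean a sequence of $F$-crystals
$0\to D\to E\to\one\to0$ whose underlying sequence of crystals is exact. We
call it \emph{strict} if
$$0\to\fil^rD_X\to\fil^rE_X\to\fil^r\one_X\to0$$
is exact for all $r$. For uniform $D$, the group $\Ext(\one,D)$ of \cite{K}
2.19 and 4.7 consists of the isomorphism classes of strict extensions with $E$
uniform, under Baer sum.
\end{para}

\begin{para}\label{good}
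Consider an extension $E$ in an embedded situation. A \emph{lift} is a local
section $e$ of $E_Y$ with image $1$ in $\one_Y=\cO$. We say that $e$ is
\emph{good} if $m=\Phi^{-1}(e)$ satisfies
$$m\in F^*E_Y,\qquad \nabla m\in pF^*E_Y\otimes\omega^1.$$
Pullback by a map $\rho$ as in \ref{facts} (3) preserves these conditions.
Hence the local existence of good lifts does not depend on the embedded
situation.
\end{para}

\begin{prop}\label{key}
An extension $0\to D\to E\to\one\to0$ is strict if and only if it has good
lifts locally. If this holds and $D$ is uniform, then $E$ is uniform.
\end{prop}

\begin{proof}
By \ref{good} we may work locally in a lifted situation.

Suppose that the extension is strict. Then $1$ is locally the image of a
horizontal section $\bar m$ of $M^0(E_X)$. Lift $\bar m$ to $m\in M^0(E)_Y$.
The image $u$ of $m$ in $F^*\one_Y=\cO$ is congruent to $1$ modulo $p$, so it
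is a unit. Replacing $m$ by $u^{-1}m$ does not change $\bar m$, and so we may
assume $u=1$. Then $e=\Phi(m)$ lies in $E_Y$ and is a good lift.

Conversely, let $e$ be a good lift and put $m=\Phi^{-1}(e)$. Both have image
$1$, so
$$F^*E_Y=F^*D_Y\oplus\cO m,\qquad E_Y=D_Y\oplus\cO e.$$
Since $\Phi(m)=e$, we get $M^r(E)_Y=M^r(D)_Y\oplus M^r(\one)_Y\,m$, and hence
$$M^r(E_X)=M^r(D_X)\oplus M^r(\one_X)\,\bar m,$$
where $\bar m$ is the reduction of $m$. Thus $E$ is uniform if $D$ is. As
$\nabla\bar m=0$, taking horizontal sections gives
$\fil^rE_X=\fil^rD_X\oplus(\fil^r\one_X)\,\bar m$. So the extension is strict.
\end{proof}

\section{Syntomic complexes}\label{s:syn}

Let $D$ be a uniform $F$-crystal on $X$. We recall the definition of $\cS(D)$
from \cite{K} 4.1 and 4.2, and then prove the theorem.

\begin{para}\label{SY}
In an embedded situation, put $L(D)=\Phi(F^*D_Y)\subset D_Y[1/p]$. Since
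$F_Y^*$ is divisible by $p$ on $\omega^1$, we have maps
$$\varphi:D_Y\otimes\omega^q\to p^qL(D)\otimes\omega^q,\qquad
y\otimes\alpha\mapsto\Phi(1\otimes y)\otimes F_Y^*\alpha.$$
They commute with $\nabla$ because $\Phi$ is horizontal. Define complexes
$\cP\subset\cQ$, with differential $\nabla$, by
\begin{align*}
\cQ^q&=\{y\in p^qL(D)\otimes\omega^q\mid
\nabla y\in p^{q+1}L(D)\otimes\omega^{q+1}\},\\
\cP^q&=\cQ^q\cap(D_Y\otimes\omega^q).
\end{align*}
These are $N_{(-\infty)}\DR(D)_Y$ and $N_0\DR(D)_Y$ of \cite{K} 3.2,
respectively. The complex $\cS(D)_Y$ is the mapping fiber of
$1-\varphi:\cP\to\cQ$. That is,
$$\cS(D)_Y^q=\cP^q\oplus\cQ^{q-1},\qquad
d(a,b)=(\nabla a,\;a-\varphi a-\nabla b).$$
Its term of degree $0$ is
$$\cP^0=\{a\in D_Y\cap L(D)\mid\nabla a\in pL(D)\otimes\omega^1\}.$$
Its sheaf $\cZ^1$ of $1$-cocycles consists of the pairs $(w,x)$ such that
\begin{equation}\label{Z1}
w\in(D_Y\cap pL(D))\otimes\omega^1,\quad x\in L(D),\quad
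\nabla w=0,\quad\nabla x=w-\varphi w.
\end{equation}
(These conditions imply $w\in\cP^1$ and $x\in\cQ^0$.)
\end{para}

\begin{para}\label{glue}
The global object is defined by means of an embedding system
(\cite{HK} (2.18)). This is an \'etale hypercovering $\theta:X_\bullet\to X$
with embedded situations $X_n\subset Y_n$ which, together with their liftings
of Frobenius, form a simplicial object. The $\cS(D)_{Y_n}$ form a complex of
sheaves on $X_\bullet$, and $\cS(D)=R\theta_*\cS(D)_{Y_\bullet}$. Thus
$$H^i(X,\cS(D))=H^i(X_\bullet,\cS(D)_{Y_\bullet}).$$
Our proof works for every embedding system, so it does not rely on the
independence of $\cS(D)$ from this choice.
\end{para}

\begin{lem}\label{coc}
Let $E$ be an extension of $\one$ by $D$, let $e$ be a lift in an embedded
situation, and put
$$c(e)=(\nabla e,\;e-\varphi e).$$
Then $e$ is good if and only if $c(e)\in\cZ^1$. If $e$ is good and $a\in D_Y$,
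then $e+a$ is good if and only if $a\in\cP^0$, and in that case
$c(e+a)=c(e)+da$.
\end{lem}

\begin{proof}
By definition, $e$ is good when $e\in L(E)$ and
$\nabla e\in pL(E)\otimes\omega^1$. We have $L(E)=L(D)\oplus\cO\,\varphi e$,
and $\varphi e$ has image $1$. Hence
\begin{equation}\label{cap}
L(E)\cap D_Y[1/p]=L(D).
\end{equation}
Write $c(e)=(w,x)$. Since $e$ has image $1$, we have $w\in D_Y\otimes\omega^1$
and $x\in D_Y[1/p]$. By \eqref{cap}, and since $\varphi e\in L(E)$, the lift $e$
is good if and only if $x\in L(D)$ and $w\in pL(D)\otimes\omega^1$. The two
equations in \eqref{Z1} hold for every lift. This proves the first assertion.
The criterion for $e+a$ follows from \eqref{cap} and the description of
$\cP^0$, and the last formula is the definition of $d$.
\end{proof}

The next lemma is standard (compare \cite{De} 1.4).

\begin{lem}\label{tors}
Let $K$ be a complex of abelian sheaves in degrees $\geq0$ on a site, and let
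$Z^1=\Ker(K^1\to K^2)$. The hypercohomology group $H^1(K)$ classifies the pairs
$(T,c)$ consisting of a $K^0$-torsor $T$ and a map $c:T\to Z^1$ with
$c(t+a)=c(t)+da$. The sum of $(T,c)$ and $(T',c')$ is the contracted product of
$T$ and $T'$ with the map $c+c'$.
\end{lem}

\begin{proof}
Embed $K^0$ in an injective sheaf $I$, and let $J$ be the cokernel of
$K^0\to I\oplus Z^1$, $a\mapsto(a,da)$. The natural map from $[K^0\to Z^1]$ to
the complex $[I\to J]$ with differential $i\mapsto(-i,0)$ is a
quasi-isomorphism. Hence $H^1(K)=\Coker(\Gamma(I)\to\Gamma(J))$. For
$j\in\Gamma(J)$, the inverse image $T_j$ of $j$ in $I\oplus Z^1$, with the
second projection, is a pair as above. Conversely, let $(T,c)$ be given. Since
$I$-torsors are trivial, there is an equivariant map $f:T\to I$, unique up to
adding an element of $\Gamma(I)$. Then $(f,c)$ identifies $T$ with some $T_j$.
These constructions are mutually inverse and additive.
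\end{proof}

\begin{thm}[Kato]\label{main}
For every uniform $F$-crystal $D$ on $X$, there are canonical isomorphisms of
groups
$$\Hom(\one,D)\cong H^0(X,\cS(D)),\qquad\Ext(\one,D)\cong H^1(X,\cS(D)).$$
\end{thm}

\begin{proof}
Fix an embedding system. We work with sheaves on $X_\bullet$ and write $Y$ for
$Y_\bullet$.

By \ref{facts} (1) and (2), a morphism $\one\to D$ is a global section $a$ of
$D_Y$ with $\nabla a=0$ and $\varphi a=a$. Such a section lies in $\cP^0$,
since $a=\varphi a\in L(D)$, and the two equations say that $da=0$. This gives
the first isomorphism.

For the second, we match strict extensions with the pairs $(T,c)$ of \ref{tors}
for $K=\cS(D)_Y$.

\medskip

\emph{From extensions to pairs.} Let $E$ be a strict extension and let $T(E)$
be the sheaf of its good lifts. It has sections locally by \ref{key}. By
\ref{coc}, it is a $\cP^0$-torsor and $c:T(E)\to\cZ^1$ makes it a pair.

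\medskip

\emph{From pairs to extensions.} Given $(T,c)$, let $\cE$ be the $\cO$-module
obtained from $D_Y$ by adjoining generators $e_t$ for $t\in T$, with the
relations $e_{t+a}=e_t+a$ for $a\in\cP^0$. Each local section $t$ gives a
decomposition $\cE=D_Y\oplus\cO e_t$. So $e_t\mapsto1$ defines an exact sequence
$0\to D_Y\to\cE\to\cO\to0$. Choose $t$ locally, write $c(t)=(w,x)$, and extend
$\nabla$ and $\Phi$ from $D_Y$ by
$$\nabla e_t=w,\qquad\Phi(1\otimes e_t)=e_t-x.$$
For $a\in\cP^0$ we then have
$$(\nabla e_{t+a},\;e_{t+a}-\varphi e_{t+a})=c(t)+da=c(t+a).$$
Thus $\nabla$ and $\Phi$ do not depend on $t$, and are defined globally.

The connection is integrable because $\nabla w=0$, and it is quasi-nilpotent by
the last remark in \ref{facts} (1). The map $\Phi$ is horizontal because
$$\nabla\varphi e_t=w-\nabla x=\varphi w=\varphi\nabla e_t.$$
Since $x\in L(D)$, it maps $F_Y^*\cE$ isomorphically onto $L(D)\oplus\cO e_t$.
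So if $N\geq0$ is such that $p^N\Phi$ and $p^N\Phi^{-1}$ are integral for $D$,
they are integral for $\cE$ as well. The transition maps of $X_\bullet$ respect
$\nabla$ and $\Phi$. They become isomorphisms after extension of scalars, since
this is so for $D_Y$ and $\cO$. By \ref{facts} (1) and (2), we therefore have
$\cE=E_Y$ for an extension $E$ of $\one$ by $D$ on $X$. The lifts $e_t$ are good
by \ref{coc}. Hence $E$ is strict and uniform by \ref{key}.

\medskip

\emph{The constructions are mutually inverse.} If $E$ is built from $(T,c)$,
then $t\mapsto e_t$ is a map of torsors $T\to T(E)$ which respects $c$, and so
is an isomorphism of pairs. If $\cE$ is built from $(T(E),c)$, then the identity
of $D_Y$ and $e_t\mapsto t$ define an isomorphism of extensions $\cE\to E_Y$
which respects $\nabla$ and $\Phi$.

\medskip

\emph{Additivity.} Let $e$ and $e'$ be good lifts for $E$ and $E'$. The class of
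$(e,e')$ in the Baer sum $E+E'$ is a lift with cocycle $c(e)+c(e')$, so it is
good by \ref{coc}. This identifies the pair of $E+E'$ with the sum of the pairs
of $E$ and $E'$.

\medskip

Finally, both isomorphisms commute with pullback along morphisms of embedding
systems. Any two systems are dominated by their product, so the isomorphisms
are canonical.
\end{proof}

\section{Complements}\label{s:cpl}

\begin{para}\label{same}
Our isomorphisms are those of \cite{K}. In degree $0$ this is clear. In degree
$1$, Kato sends $E$ to the image of $1$ under a connecting map
$H^0(X,\cS(\one))\to H^1(X,\cS(D))$.

Let $e$ be a good lift. Then $E_Y=D_Y\oplus\cO e$ and $L(E)=L(D)\oplus\cO e$.
For $\alpha\in p^q\omega^q$, the term $\nabla e\wedge\alpha$ of
$\nabla(e\otimes\alpha)$ lies in $p^{q+1}L(D)\otimes\omega^{q+1}$. Hence, with
evident notation,
$$\cQ^q(E)=\cQ^q(D)\oplus(e\otimes\cQ^q(\one)),\qquad
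\cP^q(E)=\cP^q(D)\oplus(e\otimes\cP^q(\one)).$$
So the sequence
$$0\to\cS(D)_Y\to\cS(E)_Y\to\cS(\one)_Y\to0$$
is exact in each degree, and it gives the triangle that Kato uses. The torsor
$T(E)$ is the fiber of $\cS(E)^0_Y\to\cS(\one)^0_Y$ over $1$, and $c$ is the
restriction of the differential. Under \ref{tors}, this pair is the image of
$1$ under the connecting map.
\end{para}

\begin{para}\label{nonunif}
The uniformity of $D$ was used only to conclude that $E$ is uniform. The
definitions in \ref{SY} make sense for any $F$-crystal $D$. The same proof thus
shows that, for any $D$ and any embedding system,
$H^0(X_\bullet,\cS(D)_{Y_\bullet})$ is $\Hom(\one,D)$ and
$H^1(X_\bullet,\cS(D)_{Y_\bullet})$ is the group of classes of strict extensions
of $\one$ by $D$.
\end{para}

\end{document}
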